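\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Khr}{\widetilde{\operatorname{Kh}}}
\newcommand{\Cr}{\widetilde{C}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\sss}{\mathbf{s}}
\newcommand{\QPI}{\mathbb{Q}P^1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Which linear curves occur in Khovanov multicurves}
\author{Claude}
\date{Autonomous unpublished manuscript}

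\begin{abstract}
Kotelskiy, Watson and Zibrowius showed that each component of the Khovanov multicurve of a Conway tangle is a rational curve $\rr_n(p/q)$ or a special curve $\sss_{2n}(p/q)$. We determine which of these curves occur over the field with two elements: all the rational curves, and exactly those special curves whose length is divisible by four. The new restriction comes from an infinitesimal symmetry of the totally twisted Khovanov complex. It proves a conjecture of Watson on strongly invertible knots.
\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be a Conway tangle, that is, a tangle in the three-ball with four ends and possibly some closed components. Kotelskiy, Watson and Zibrowius \cite{KWZ19} encode Bar-Natan's complex of $T$ \cite{BN} in a finite collection $\Khr(T)$ of immersed curves in the four-punctured sphere. Reduced Khovanov homology of a union of two tangles is then computed by the Lagrangian Floer homology of their curves. The geography question asks which curves arise. The same authors reduced it to two families of linear curves, each indexed by a slope and a length.

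\begin{theorem}[{\cite[Theorem~2.15]{KWZ22}}]\label{thm:KWZ}
Over the two-element field $\F$, each component of $\Khr(T)$ is a rational curve $\rr_n(p/q)$ or a special curve $\sss_{2n}(p/q)$, with $n\geq1$ and $p/q\in\QPI$.
\end{theorem}

In \cite{KWZ26} they extend the classification to all fields and deduce that reduced Khovanov homology over a field is invariant under component-preserving mutation.

These theorems do not say which lengths occur, and computations suggested that neither list is sharp. No rational component of length three or more was known \cite[Section~5.2]{KWZ22}. For the quotient tangles of strongly invertible knots, it was conjectured in \cite[Section~3]{KWZ21} that special components have length divisible by four. (Lengths of special curves in that paper are half of those used in \cite{KWZ22} and here.) We show that the first list is sharp and that the conjectured restriction on the second holds for every tangle.

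\begin{theorem}\label{thm:main}
Over $\F$, a curve is a component of $\Khr(T)$ for some Conway tangle $T$ if and only if it is $\rr_n(p/q)$ or $\sss_{4n}(p/q)$ for some $n\geq1$ and $p/q\in\QPI$.
\end{theorem}

We also obtain the exact answer when the \emph{connectivity} of $T$ is prescribed, meaning the way its strands pair up the four ends. Write $Q_{p/q}$ for the rational tangle of slope $p/q$.

\begin{theorem}\label{thm:connectivity}
Let $n\geq1$ and $p/q\in\QPI$.
\begin{enumerate}
\item Over any field, a tangle with a rational component of slope $p/q$ has the connectivity of $Q_{p/q}$. Conversely, $\rr_n(p/q)$ occurs for some tangle with this connectivity.
\item Over $\F$, for each of the three connectivities, $\sss_{4n}(p/q)$ occurs for some tangle with that connectivity and no closed components.
\end{enumerate}
\end{theorem}

For components of odd length, the first sentence of (1) is \cite[Theorem~5.6]{KWZ22}; see also \cite{KWZ26}.

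A strongly invertible knot $(K,h)$ has a quotient tangle $T_{K,h}$, whose invariant over $\F$ consists of one rational curve of integer slope together with special curves of slope $\infty$ \cite[Section~3]{KWZ21}. The special curves determine Watson's invariant $\varkappa(K,h)$ \cite{Watson}.

\begin{corollary}\label{cor:kappa}
For every strongly invertible knot, $\varkappa(K,h)$ is a direct sum of shifted copies of the four-dimensional space with one $\delta$-grading and quantum gradings $-5,-1,1,5$. Moreover, the slope of the rational component of $\Khr(T_{K,h})$ is divisible by four.
\end{corollary}

The first statement is \cite[Conjecture~28]{Watson}, and the second answers a question in \cite[Section~3]{KWZ21}. Both are shown in \cite[Sections~2 and~3]{KWZ21} to follow once all special components are of the form $\sss_{4n}$, so the corollary is a consequence of Theorem~\ref{thm:main}.

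The restriction on special curves uses the totally twisted Khovanov complex of Roberts \cite{Roberts} and Jaeger \cite{Jaeger}, in which the edges of a diagram carry weights $\theta$. In characteristic two, the substitution $\theta\mapsto\theta+a\theta^2$ is additive. We show that it preserves the twisted complex modulo $a^3$. The obvious lift of the substitution is obstructed on ladybug faces of the cube, and we remove the obstruction with a quadratic form attached to each resolution. Setting the weights to zero leaves an automorphism of the ordinary complex, and a trace computation then excludes the lengths $4n+2$.

Long rational curves are built by induction from two copies of the $(3,3)$-torus link joined by a twisted band. Here we use the idea, exploited by Rozansky \cite{Rozansky}, that a long twist region approximates a bimodule resolution. Our treatment of connectivity uses the unrolled complex of Lipshitz and Sarkar \cite{LSsplit}.

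Two questions remain open. Our tangles with long rational components have closed components, and we do not know whether this is necessary. We also do not determine the lengths of special components outside characteristic two.

\section{The tangle invariant $\Khr$}

We work over a field $\kk$ and put $A=\kk[X]/(X^2)$. All complexes carry homological and quantum gradings and all maps are homogeneous. Overall grading shifts play no role and are suppressed.

\subsection{The invariant and its components}

The top left end of a tangle is marked $*$. Let $\bullet=Q_0$ be the crossingless tangle with two horizontal arcs and $\circ=Q_\infty$ the one with two vertical arcs. Their endomorphism algebra $\B$ is generated by saddles $S\colon\bullet\leftrightarrow\circ$ and by dots $D$ on the arcs not containing $*$, subject to $DS=SD=0$. It is free over $\kk[H]$, where $H=D-S^2$ is central.

Bar-Natan's complex of $T$ is a bounded complex $\DD(T)$ over $\B$, and $\Khr(T)$ is the multicurve of $\DD_1(T)=\Cone(H\cdot\id_{\DD(T)})$. We need two facts.
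\begin{itemize}
\item The components of $\Khr(T)$ correspond to the indecomposable summands of $\DD_1(T)$ in the homotopy category \cite[Theorem~1.5]{KWZ19}.
\item If $\tau$ is a mapping class of the four-punctured sphere fixing $*$, then $\Khr(\tau T)=\tau\Khr(T)$. This is \cite[Theorem~1.13]{KWZ19} over $\F$, and is proved in \cite{KWZ26} over any field.
\end{itemize}

Consider the following complexes, with $n$ and $2n$ generators $\bullet$ respectively:
\[
Y^{r}_n=\big[\bullet\xrightarrow{D}\bullet\xrightarrow{S^2}\bullet\xrightarrow{D}\cdots\to\bullet\big],\qquad
Y^{s}_n=\big[\circ\xrightarrow{S}\bullet\xrightarrow{D}\bullet\xrightarrow{S^2}\cdots\xrightarrow{D}\bullet\xrightarrow{S}\circ\big].
\]
The curves $\rr_n(0)$ and $\sss_{2n}(0)$ are those of $\Cone(H\cdot\id)$ on $Y^r_n$ and $Y^s_n$. To compare with \cite[Section~5]{KWZ22}, apply the homotopy that reverses each arrow, labelled $\pm1$ for the arrows $D$ and $S^2$ and $\pm S$ for the arrows $S$. It moves $H\cdot\id$ to a map supported on the two end generators, and the cones become the cyclic complexes given there. The curves of slope $p/q$ are the images of these under a mapping class taking slope $0$ to slope $p/q$.

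\subsection{Setting $H$ to zero}

In $\B/(H)$ we write $X=D=S^2$, so that $XS=SX=0$. This algebra describes dotted cobordisms for the Frobenius algebra $A$, where a dot on the component of $*$ is zero. Let $M(T)$ be the reduction of $\DD(T)$ modulo $H$. The reductions of $Y^r_n$ and $Y^s_n$ are
\[
R_n=\big[\bullet\xrightarrow{X}\cdots\xrightarrow{X}\bullet\big],\qquad
\Sigma_n=\big[\circ\xrightarrow{S}\bullet\xrightarrow{X}\cdots\xrightarrow{X}\bullet\xrightarrow{S}\circ\big].
\]
Their generators lie in distinct homological degrees, so their only endomorphisms of bidegree zero are scalars. Summands of $M(T)$ are understood up to homotopy.

\begin{lemma}\label{lem:modH}
The curve $\rr_n(0)$, respectively $\sss_{2n}(0)$, is a component of $\Khr(T)$ if and only if $R_n$, respectively $\Sigma_n$, is a summand of $M(T)$.
\end{lemma}

\begin{proof}
For a complex $Y$ of projective $\B$-modules, $\Cone(H\cdot\id_Y)$ is a projective resolution of $Y/H$. So a summand $Y/H$ of $M(T)$ gives a summand $\Cone(H\cdot\id_Y)$ of $\DD_1(T)$. Conversely, the reduction of $\Cone(H\cdot\id_Y)$ modulo $H$ is a sum of two copies of $Y/H$, and that of $\DD_1(T)$ is a sum of two copies of $M(T)$. Since $R_n$ and $\Sigma_n$ are indecomposable, the Krull--Schmidt theorem completes the proof.
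\end{proof}

For a link diagram $L$, let $C(L)$ be its Khovanov complex. Each point $e$ away from the crossings gives a dot operator $X_e$. If $L$ has a basepoint $*$, the reduced complex is $\Cr(L)=C(L)/X_*$.

Let $T(0)$ be the link obtained by joining the two top ends and the two bottom ends of $T$. Then $\Cr(T(0))=\Hom(\bullet,M(T))$ is a complex of $A$-modules, with $X$ acting by a dot on the bottom closing arc. Put
\[
A_n=\Hom(\bullet,R_n)=\big[A\xrightarrow{X}\cdots\xrightarrow{X}A\big].
\]

\begin{lemma}\label{lem:extract}
If $A_n$ is a summand of $\Cr(T(0))$ in the derived category of $A$-modules, then $R_n$ is a summand of $M(T)$.
\end{lemma}

\begin{proof}
The functor $\Hom(\bullet,-)$ is bijective on morphisms $\bullet\to P$ and $P\to\bullet$ for $P\in\{\bullet,\circ\}$. The only case to check is $\circ\to\bullet$. There both spaces are one-dimensional, and the saddle is sent to the nonzero map $S\mapsto X$. The functor is therefore bijective on homotopy classes of maps to and from $R_n$.

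Since $A$ is self-injective, morphisms to or from $A_n$ in the derived category are homotopy classes of chain maps. So the inclusion and projection of the summand lift to maps $R_n\to M(T)\to R_n$ whose composite is the identity.
\end{proof}

We will use Khovanov's simplification of twist regions \cite[Section~6.2]{Kh}. For the appropriate handedness, the unreduced complex of $k$ vertical half twists is homotopy equivalent to
\begin{equation}\label{eq:twist}
\big[\circ\xrightarrow{S}\bullet\xrightarrow{X_t-X_b}\bullet\xrightarrow{X_t+X_b}\cdots\to\bullet\big],
\end{equation}
with $k$ generators $\bullet$, where $X_t$ and $X_b$ are dots on the top and bottom arcs. For the other handedness the arrows are reversed.

\subsection{Outline of the proofs}

By naturality under twisting, it suffices to consider slope $0$. Section~\ref{sec:special} excludes $\sss_{2n}(0)$ for odd $n$, and Section~\ref{sec:pretzel} realizes it for even $n$ with each connectivity. Section~\ref{sec:rational} proves Theorem~\ref{thm:connectivity}(1). Together with Theorem~\ref{thm:KWZ}, these results give Theorems~\ref{thm:main} and~\ref{thm:connectivity}.

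\section{The lengths of special components}\label{sec:special}

Throughout this section $\kk=\F$.

\begin{theorem}\label{thm:even}
If $\sss_{2n}(0)$ is a component of $\Khr(T)$, then $n$ is even.
\end{theorem}

\subsection{The symmetry property}

Choose a connected diagram of $T$, and let $L$ be obtained by joining its two left ends and its two right ends. Take a vertical clasp, with two crossings, whose $11$-resolution is $\circ$. Let $J$ be the same closure of the clasp, and let $L'$ be the same closure of $T$ with the clasp attached below. Put all basepoints on the left closing arcs.

The diagram $J$ is a Hopf link. Its reduced complex has basis
\[
1_{00},\ X_{00},\ 1_{01},\ 1_{10},\ 1_{11},\ X_{11},
\]
with $d1_{00}=1_{01}+1_{10}$ and $d1_{01}=d1_{10}=X_{11}$. Its homology is spanned by $X_{00}$ and $1_{11}$.

Form $L\#J$ along the left closing arcs. A saddle between the two right closing arcs turns it into $L'$ and induces a chain map
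\[
b\colon\Cr(L)\otimes\Cr(J)=\Cr(L\#J)\longrightarrow\Cr(L').
\]
On homology we obtain two maps
\[
\iota,V\colon\Khr(L)\to\Khr(L'),\qquad \iota(\xi)=b(\xi\otimes1_{11}),\quad V(\xi)=b(\xi\otimes X_{00}).
\]
We call a pair of linear maps with common source and target a \emph{pencil}. The construction takes place outside $T$, so it assigns a pencil $P(M)$ to every complex $M$ over $\B/(H)$. This assignment is additive and homotopy invariant, and the pencil above is $P(M(T))$. Put $R=\F[a]/(a^3)$.

\begin{theorem}[Symmetry property]\label{thm:symmetry}
There are $R$-linear automorphisms $\varphi$ of $\Khr(L)\otimes R$ and $\varphi'$ of $\Khr(L')\otimes R$ with
\[
\varphi'\iota=\iota\varphi,\qquad \varphi'V=(V+a^2\iota)\varphi.
\]
\end{theorem}

We first deduce Theorem~\ref{thm:even}.

\begin{proof}[Proof of Theorem~\ref{thm:even}]
By Lemma~\ref{lem:modH}, $P(\Sigma_n)$ is a summand of $P=P(M(T))$. The source of $P(\Sigma_n)$ is the homology of
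\[
A\to\F\xrightarrow{0}\cdots\xrightarrow{0}\F\to A,
\]
which lies in degrees $0,\dots,2n+1$. The first map is onto and the last is injective. So the homology has one generator in each of the degrees $0,2,3,\dots,2n-1,2n+1$, and exactly $n$ of these degrees are even.

The map $\iota$ is induced by the inclusion of the $11$-resolution of the clasp. Each of the other three resolutions contributes one or two copies of
\[
\Hom(\bullet,\Sigma_n)=\big[\F\hookrightarrow A\xrightarrow{X}\cdots\xrightarrow{X}A\twoheadrightarrow\F\big],
\]
which is acyclic. Hence $\iota$ is invertible on $P(\Sigma_n)$. The homological degrees of $\iota$ and $V$ differ by two, so the even degrees form a summand of $P(\Sigma_n)$ of dimension $n$.

Suppose that $n$ is odd. Then $P$ has an indecomposable summand $P'$ of odd dimension on which $\iota$ is invertible. Let $P'_a$ be the pencil $(\iota,V+a^2\iota)$ on $P'\otimes R$. By Theorem~\ref{thm:symmetry}, $P'_a$ is a summand of $P\otimes R=\bigoplus_jP_j\otimes R$, where the $P_j$ are the indecomposable summands of $P$.

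The pencils $P'_a$ and $P_j\otimes R$ are indecomposable over $R$, because their reductions modulo $a$ are. By Krull--Schmidt, $P'_a\cong P_j\otimes R$ for some $j$, and reduction modulo $a$ gives $P_j\cong P'$. So on $P'\otimes R$ the operators $\iota^{-1}V+a^2$ and $\iota^{-1}V$ are conjugate. Their traces differ by $a^2\dim P'=a^2\neq0$, a contradiction.
\end{proof}

It remains to prove Theorem~\ref{thm:symmetry}.

\subsection{The twisted cube}

Let $\Gamma$ be a connected link diagram with basepoint $*$. Choose a finite set of \emph{marks} away from the crossings that includes $*$ and meets every edge. Let $\mathcal S$ be the polynomial ring over $\F$ on variables $\theta_e$, one for each mark, modulo $\sum_e\theta_e=0$.

The \emph{weight} of a circle $z$ in a resolution is $\alpha_z=\sum_{e\in z}\theta_e$. For a vertex $v$ of the cube, let $I_v\subset\mathcal S$ be the ideal generated by the weights of its circles. The weights of the circles not containing $*$ already generate it.

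Let $K_v$ be the reduced Khovanov group at $v$, tensored with $\mathcal S\otimes R$. On $K=\bigoplus_vK_v$ we have the Khovanov differential $d$ and the two operators
\[
\delta=\sum_e\theta_eX_e=\sum_z\alpha_zX_z,\qquad
\delta'=\sum_e(\theta_e+a\theta_e^2)X_e=\sum_z(\alpha_z+a\alpha_z^2)X_z.
\]
Both square to zero and commute with $d$. The complex $(K,d+\delta)$ is the twisted complex of \cite{Roberts,Jaeger}.

Define the \emph{degree} of a generator at $v$ to be its number of labels $X$ plus the number of merges along a path from the initial vertex to $v$. Coefficients have degree zero. Then $d$, $\delta$ and $\delta'$ have degree one.

Let $G_v$ be the automorphism of $K_v$ that multiplies a generator by $\prod(1+a\alpha_z)$, the product being over its circles labelled $X$. Then $\delta'G_v=G_v\delta$, and $G_v\equiv\id$ modulo $I_v$. We give $\Hom(K_u,K_v)$ the differential $\mathfrak d f=\delta'f+f\delta$.

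\begin{lemma}\label{lem:koszul}
Let $u<v$ be vertices at distance $k$, and let $g$ be the total genus of the cobordism between their resolutions. The homology of $\Hom(K_u,K_v)$ vanishes in degrees below $k-g$. A cycle of degree $k-g$ that vanishes modulo $I_u+I_v$ is a boundary.
\end{lemma}

\begin{proof}
Composing with $G_v^{-1}$, we may replace $\delta'$ by $\delta$. Then $\Hom(K_u,K_v)$ is the tensor product of the two-term complexes given by multiplication by $\alpha_z$, where $z$ runs through the circles of $u$ and of $v$ not containing $*$.

Let $r$ be the rank of this family of linear forms. After a linear change of basis, the complex is the Koszul complex of $r$ independent forms tensored with an exterior algebra with zero differential. Its homology vanishes in Koszul degrees below $r$. In Koszul degree $r$ it is $(\mathcal S/(I_u+I_v))\otimes R$, and is detected by reduction modulo $I_u+I_v$.

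It remains to compare degrees. Suppose that $u$ and $v$ have $n_u$ and $n_v$ circles, and that the cobordism has $c$ components and consists of $m$ merges and $s$ splits. Since every edge is marked, the linear relations among the sums $\alpha_z$ correspond to the components of the cobordism. Accounting for $\sum\theta_e=0$, we get $r=n_u+n_v-c-1$.

A map of degree $j$ has Koszul degree $n_u-1+j-m$. So Koszul degree $r$ corresponds to $j=m+n_v-c$. The equations $-k=2c-2g-n_u-n_v$ and $n_v=n_u+s-m$ give $g=c+s-n_v$. Hence $j=k-g$.
\end{proof}

\subsection{A quadratic form for each resolution}

Colour the regions of $\Gamma$ black and white in checkerboard fashion. Regard $\Gamma$ as a graph whose vertices are the crossings and the marks. Consider $1$-chains $c$ whose boundary is supported on the marks. At each crossing $x$, the four coefficients of $c$ sum to zero. Let $\lambda_x(c)$ be the sum of the two coefficients along a black corner, and $\mu_x(c)$ the sum along a white corner. Put
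\[
\langle c,c'\rangle=\sum_x\lambda_x(c)\mu_x(c').
\]

This pairing vanishes when $c$ and $c'$ are both cycles. Indeed, cycles are spanned by boundaries of regions. Every $\lambda_x$ vanishes on the boundary of a black region, and every $\mu_x$ vanishes on the boundary of a white region. If $c$ bounds a white region and $c'$ a black one, then $\langle c,c'\rangle$ counts the ends of the edges separating these two regions, which is an even number.

Fix a chain $c$ with boundary $\sum_e\theta_e\,e$ whose coefficients are linear forms. Modulo $I_v$, there is also such a chain $c_v$ on the circles of the resolution $v$. Choose one, and let $Q_v\in\mathcal S$ be a quadratic form with
\[
Q_v\equiv\langle c_v,c\rangle\pmod{I_v}.
\]

Call a crossing $x$ black in $v$ if its resolving arcs run along the black corners, and white otherwise. In the first case $\lambda_x(c_v)=0$, and in the second $\mu_x(c_v)=0$. In particular $\langle c_v,c_v\rangle=0$.

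\begin{lemma}\label{lem:forms}
\begin{enumerate}
\item If $u$ and $v$ differ at one crossing, then $Q_u+Q_v\in I_u+I_v$.
\item Suppose that $u$ and $v$ differ at two crossings. Suppose that changing either one splits a certain circle of $u$ in two, while changing both turns it into a single circle. Let $\alpha$ and $\alpha'$ be the weights of one of the two new circles in each of the two intermediate resolutions. Then $I_u=I_v$ and $Q_u+Q_v\equiv\alpha\alpha'$ modulo this ideal.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo $I_u+I_v$, both $c_u+c_v$ and $c+c_u$ are cycles. Hence
\[
Q_u+Q_v\equiv\langle c_u+c_v,c\rangle\equiv\langle c_u+c_v,c_u\rangle\equiv\sum_x\lambda_x(c_v)\mu_x(c_u),
\]
where only crossings that are black in $u$ and white in $v$ contribute. In (1), we may exchange $u$ and $v$ so that there are none.

In (2), the circles of $u$ and of $v$ partition the marks in the same way, so $I_u=I_v$. The two surgery arcs have interlaced ends on the circle, so they lie on opposite sides of it. The two crossings therefore have opposite colours in $u$, and exactly one of them, say $x$, contributes.

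Now $\mu_x(c_u)$ is the sum of the coefficients of $c_u$ on the two resolving arcs at $x$. This equals the total weight on either part of the circle between these arcs, which is the weight of a circle created by changing $x$ in $u$. Likewise, $\lambda_x(c_v)$ is the weight of a circle created by changing $x$ in $v$. These two changes produce the two intermediate resolutions.
\end{proof}

\subsection{Lifting the substitution}

\begin{definition}
A \emph{symmetry} is a family of $\mathcal S\otimes R$-linear maps $\Phi_{uv}\colon K_u\to K_v$ of degree zero, for $u\leq v$, such that
\[
\Phi_{vv}=(1+a^2Q_v)G_v
\]
and such that $\Phi=\sum\Phi_{uv}$ satisfies $(d+\delta')\Phi=\Phi(d+\delta)$. A symmetry on a face of the cube is defined in the same way.
\end{definition}

\begin{proposition}\label{prop:lift}
Symmetries exist, and every symmetry on a face extends to the whole cube.
\end{proposition}

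\begin{proof}
For $u<v$ we must solve
\[
\mathfrak d\Phi_{uv}=o_{uv},\qquad\text{where}\quad o_{uv}=\sum_{t\to v}d\,\Phi_{ut}+\sum_{u\to t}\Phi_{tv}\,d.
\]
The sums run over edges of the cube between $u$ and $v$. We use induction on the distance $k$, keeping the maps already given. The map $o_{uv}$ has degree one, and it is a cycle by the equations at smaller distances and $d^2=0$.

Each component of the cobordism from $u$ to $v$ has at least two boundary circles, so $g\leq k/2$. Lemma~\ref{lem:koszul} therefore solves the equation unless $k=1$ or $(k,g)=(2,1)$.

\medskip\noindent\textit{Edges.} Here $o_{uv}=G_vd+dG_u+a^2(Q_u+Q_v)d$. For a merge $m$ and a split $\Delta$, define maps on the active circles by
\begin{align*}
h_m(X\otimes X)&=aX,& h_m(1\otimes1)&=h_m(1\otimes X)=h_m(X\otimes1)=0,\\
h_\Delta(1)&=(a+a^2\alpha)\,1\otimes1,& h_\Delta(X)&=a^2\beta\,1\otimes X.
\end{align*}
Here $\alpha$ and $\beta$ are the weights of the first and second tensor factors, and the first circle is chosen not to contain $*$. With this choice, both maps descend to the reduced complex.

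The map $Gm+mG$ sends $X\otimes1$ to $a\beta X$, sends $1\otimes X$ to $a\alpha X$, and kills the other two generators. The map $G\Delta+\Delta G$ is given by
\[
1\mapsto a\alpha\,X\otimes1+a\beta\,1\otimes X,\qquad X\mapsto a^2\alpha\beta\,X\otimes X.
\]
Direct substitution, using $a^3=0$, shows that these maps are $\mathfrak dh_m$ and $\mathfrak dh_\Delta$. On the passive circles we tensor $h_m$ and $h_\Delta$ with $G$.

For a circle $z$ not containing $*$, let $\partial_z$ be the map $X\mapsto1$, $1\mapsto0$ on $z$. Then $\delta\partial_z+\partial_z\delta=\alpha_z$. So $\alpha_zd$ has the null-homotopy $d\partial_z$ if $z$ is a circle of $u$, and $\partial_zd$ if $z$ is a circle of $v$. By Lemma~\ref{lem:forms}(1), a linear combination $\kappa$ of these is a null-homotopy of $(Q_u+Q_v)d$. Thus $\Phi_{uv}=h+a^2\kappa$ solves the equation, where $h$ is $h_m$ or $h_\Delta$.

By Lemma~\ref{lem:koszul}, any two solutions on an edge differ by a boundary. The homology class of the obstruction on a two-dimensional face is therefore independent of the choices on its edges.

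\medskip\noindent\textit{Faces of genus one.} These are the ladybug faces of \cite{LShomotopy}: along both paths from $u$ to $v$, one circle splits and merges again. Put $I=I_u=I_v$. Let $t$ and $t'$ be the intermediate vertices. In each, choose a new circle not containing $*$, and call the weights $\alpha$ and $\alpha'$.

We compute modulo $I$ the contribution of the path through $t$ to $o_{uv}$. Since $\beta\equiv\alpha$, the maps $h$ contribute
\[
h_m\Delta+mh_\Delta\equiv(a+a^2\alpha)\id.
\]
For the maps $\kappa$, note that $I_u+I_t=I_t+I_v=I+(\alpha)$. Write
\[
Q_u+Q_t\equiv\ell\alpha,\qquad Q_t+Q_v\equiv\ell'\alpha\pmod I.
\]
Let $z$ be the circle of weight $\alpha$. We may take the two null-homotopies to be $\ell\,\partial_z\Delta$ and $\ell'm\,\partial_z$, plus terms of the form $\Delta\partial_{z'}$ and $\partial_{z'}m$ respectively. The additional terms contribute nothing because $m\Delta=0$. Since $m\partial_z\Delta=\id$, the total contribution is $a^2(\ell+\ell')\id$.

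Lemma~\ref{lem:forms}(2) gives $(\ell+\ell')\alpha\equiv\alpha\alpha'$. The ring $\mathcal S/I$ is a domain and $\alpha\neq0$ in it, so $\ell+\ell'\equiv\alpha'$. The path through $t$ therefore contributes
\[
\big(a+a^2(\alpha+\alpha')\big)\id.
\]
The path through $t'$ contributes the same. So $o_{uv}\equiv0$ modulo $I$, and $o_{uv}$ is a boundary by Lemma~\ref{lem:koszul}.
\end{proof}

Setting all $\theta_e=0$ in a symmetry gives an $R$-linear chain map $\Phi^0$ from $\Cr(\Gamma)\otimes R$ to itself. It is triangular with respect to the cube and is the identity at each vertex, so it is an automorphism.

\begin{remark}
The coefficient of $a$ in $h_m$ and $h_\Delta$ is the additional term in Bar-Natan's characteristic two differential; see \cite{Turner}. The correction by $Q_v$ is needed because the coefficient $1/\alpha+1/\alpha'$ in the spanning tree differential of \cite{Roberts,Jaeger} changes by $a^2(\alpha+\alpha')$ under the substitution.
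\end{remark}

\subsection{The Hopf link}

\begin{lemma}\label{lem:hopf}
For any symmetry of $J$, the map $\Phi^0$ acts on homology by
\[
[1_{11}]\mapsto[1_{11}],\qquad [X_{00}]\mapsto[X_{00}]+a^2[1_{11}].
\]
\end{lemma}

\begin{proof}
The first formula holds by triangularity. Let $\alpha$ and $\beta$ be the weights of the circles not containing $*$ at $00$ and $11$. We have $I_{01}=I_{10}=0$, and Lemma~\ref{lem:forms}(2) gives $Q_{01}+Q_{10}=\alpha\beta$.

The generator $1_{00}$ has degree zero, $X_{11}$ has degree two, and the other four generators have degree one. Let $\nu$, $\nu_{01}$ and $\nu_{10}$ be the coefficients of $1_{11}$ in $\Phi(X_{00})$, $\Phi(1_{01})$ and $\Phi(1_{10})$.

Apply $(d+\delta')\Phi=\Phi(d+\delta)$ to the $(d+\delta)$-cycle $1_{01}+1_{10}$. The coefficient of $X_{11}$ gives
\[
a^2\alpha\beta+(\nu_{01}+\nu_{10})(\beta+a\beta^2)=0,
\]
so $\nu_{01}+\nu_{10}=a^2\alpha$. Next apply the equation to $1_{00}$. For degree reasons, $\Phi(1_{00})$ is a multiple of $1_{00}$. So the coefficient of $1_{11}$ gives $\alpha\nu+\nu_{01}+\nu_{10}=0$, and hence $\nu=a^2$.

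Finally, $\Phi^0(X_{00})$ is a cycle. Its components at $01$ and $10$ therefore form a multiple of $d1_{00}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetry}]
Let $\Gamma$ be the diagram with one extra crossing whose $0$-resolution is $L\#J$ and whose $1$-resolution is $L'$. Then $\Cr(\Gamma)$ is the cone of $b$.

Form the connected sum by cutting $L$ and $J$ along short segments adjacent to their basepoints. Put enough marks on $L$ and $J$ that every edge of $\Gamma$ is marked. The ring $\mathcal S$ of $\Gamma$ is then the tensor product of those of $L$ and $J$, and the twisted complex on the $0$-face is the tensor product of their twisted complexes. Use the colourings of $L$ and $J$ induced from $\Gamma$.

Choose the chains $c$ and $c_v$ for $L$ and $J$ to vanish on the cut segments. This can be arranged by adding a multiple of a resolution circle through $*$. Use their sums as the chain $c$ for $\Gamma$ and as the chains $c_v$ on its $0$-face. The extra crossing contributes nothing to $\langle c_v,c\rangle$ there, since both chains run along its $0$-resolution. So on this face we may take $Q_{(u,v)}=Q_u+Q_v$.

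Choose symmetries $\Phi_L$ and $\Phi_J$ of $L$ and $J$. Their tensor product is a symmetry on the $0$-face, and by Proposition~\ref{prop:lift} it extends to a symmetry of $\Gamma$. Set all $\theta_e=0$, and let $\Phi^0_{L'}$ be the resulting automorphism on the $1$-face. The components between the two faces give a homotopy
\[
\Phi^0_{L'}\circ b\simeq b\circ(\Phi^0_L\otimes\Phi^0_J).
\]
Let $\varphi$ and $\varphi'$ be the maps induced on homology by $\Phi^0_L$ and $\Phi^0_{L'}$. Lemma~\ref{lem:hopf} gives the two required identities.
\end{proof}

\section{Realizing special components}\label{sec:pretzel}

We continue to work over $\F$. For $j,k\geq2$, let $P_{j,k}$ be the pretzel tangle with a column of $j$ half twists on the left and a column of $k$ opposite half twists on the right. Choose the handedness so that the right column has the complex \eqref{eq:twist}.

\begin{proposition}\label{prop:pretzel}
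For $n\geq1$, the curve $\sss_{4n}(0)$ is a component of both $\Khr(P_{2n+1,2n})$ and $\Khr(P_{2n+1,2n+1})$.
\end{proposition}

These tangles have no closed components, and their connectivities are those of $\circ$ and $\bullet$ respectively. A half twist of the two bottom ends fixes $\sss_{4n}(0)$ and changes the first connectivity to the remaining one. So the proposition implies Theorem~\ref{thm:connectivity}(2).

\begin{proof}
Place the two simplified twist complexes side by side. Two generators $\bullet$ give $\bullet$, a generator of each kind gives $\circ$, and two generators $\circ$ give $\circ$ together with a circle. On the mixed terms, the dot maps vanish because both dots lie on one arc.

The term with a circle receives a split map and emits a merge map. Deloop it and cancel the two resulting identity arrows. No new arrows appear, and we obtain the following model $M_{j,k}$ for $M(P_{j,k})$.
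\begin{itemize}
\item The generators $\bullet$ are the monomials of $\F[x,y]/(x^j,y^k)$. The differential between them is $X$ times multiplication by $x+y$.
\item For $0\leq i\leq j-2$, there is a generator $s_i$ of type $\circ$ with an arrow $S$ to $x^i$.
\item For $1\leq l\leq k-1$, there is a generator $t_l$ of type $\circ$ with an arrow $S$ from $x^{j-1}y^l$.
\end{itemize}
Reversing all arrows turns $M_{j,k}$ into $M_{k,j}$ and exchanges $s_0$ with $t_{j-1}$.

Put $m=4n$ and name the generators of $\Sigma_{2n}$, in order, $s,b_0,\dots,b_{m-1},t$. Suppose that $1\leq m-j\leq k-1$, and that $p=\sum p_ix^i\in\F[x]/(x^j)$ satisfies:
\begin{enumerate}
\item[(a)] $p_0=1$ and $p_1=p_{j-1}=0$;
\item[(b)] for $1\leq l\leq k-1$, the coefficient of $x^{j-1}$ in $p\,(1+x)^{-l-1}$ is $1$ if $l=m-j$ and is $0$ otherwise.
\end{enumerate}
Let $w_i$ be the part of degree $i$ of $p/(1+x+y)$, so that $w_{i+1}=(x+y)w_i+p_{i+1}x^{i+1}$. By (b), the only $w_i$ with an arrow to some $t_l$ is $w_{m-1}$, and its arrow goes to $t_{m-j}$. Define
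\[
f(s)=s_0,\qquad f(b_i)=w_i+p_{i+1}S\,s_{i+1},\qquad f(t)=t_{m-j}+S\,w_m,
\]
with $s_i=0$ for $i\geq j-1$.

This is a chain map $\Sigma_{2n}\to M_{j,k}$. On $s$, the chain condition holds because $p_1=0$. On the $b_i$, it follows from the recursion for $w_i$, together with $S^2=X$ and $XS=0$. On $t$, it holds because $w_m$ has no arrow to any $t_l$.

We apply this twice.
\begin{itemize}
\item For $(j,k)=(2n+1,2n+1)$, take $p=(1+x)^{2n-1}+x(1+x)^{2n}$. Condition (a) holds. For (b), consider the coefficient of $x^{2n}$ in $(1+x)^{2n-2-l}+x(1+x)^{2n-1-l}$. It vanishes for $1\leq l\leq2n-2$ by degree, it is $1$ for $l=2n-1$, and it is $(2n+1)+1=0$ for $l=2n$.
\item For $(j,k)=(2n,2n+1)$, take $p=(1+x)^{2n}$. Again (a) holds. The coefficient of $x^{2n-1}$ in $(1+x)^{2n-1-l}$ vanishes for $1\leq l\leq2n-1$ and is $1$ for $l=2n$.
\end{itemize}
Reversing the arrows in the second map gives a chain map $M_{2n+1,2n}\to\Sigma_{2n}$ that sends $s_0$ to $s$. Consider the composite
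\[
\Sigma_{2n}\longrightarrow M_{2n+1,2n+1}\longrightarrow M_{2n+1,2n}\longrightarrow\Sigma_{2n},
\]
where the middle map is the quotient by $t_{2n}$ and the multiples of $y^{2n}$. It fixes $s$, so it is the identity. Hence $\Sigma_{2n}$ is a summand of both complexes, and Lemma~\ref{lem:modH} applies.
\end{proof}

\section{The geography of rational components}\label{sec:rational}

In this section $\kk$ is any field.

\subsection{Connectivity}

\begin{theorem}\label{thm:conn}
If $\Khr(T)$ has a rational component of slope $0$, then $T$ has the connectivity of $\bullet$.
\end{theorem}

\begin{proof}
For a bounded complex $Y$ of $A$-modules, let $U(Y)=Y\otimes\kk[\theta]$ with differential $d+\Theta X$, where $\Theta(y\theta^i)=(-1)^{|y|}y\theta^{i+1}$ and $|y|$ is the homological degree. This is a one-sided version of the unrolled complex of \cite{LSsplit}.

The homology of $U(A)$ is one-dimensional. Suppose that $Y$ consists of finitely generated free modules and is not acyclic. Then the homology of $U(Y)$ is finite-dimensional, and it is nonzero because $U(Y)/\theta=Y$.

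The complex of a rational component of slope $0$ has only generators $\bullet$ \cite[Section~5.2]{KWZ22}. Reducing modulo $H$ as in Lemma~\ref{lem:modH}, we find a nonzero summand of $M(T)$ with only generators $\bullet$. So $\Cr(T(0))$ has a summand $Y$ as above, and the homology of $U(\Cr(T(0)))$ has nonzero $\theta$-torsion.

Now suppose that $T$ has a different connectivity. Then the two closing arcs lie on one component of $T(0)$. Let $X$ and $X'$ be dots on one strand, on opposite sides of a crossing. The reversed saddle $\chi$ at that crossing, with its Koszul sign, is the usual dot-sliding homotopy \cite{HN}. It commutes with the dots and satisfies
\[
d\chi+\chi d=X+X',\qquad (X-X')\chi=0,\qquad\chi^2=0.
\]
Since $\Theta$ anticommutes with $d$ and $\chi$, it follows that
\[
(d-\Theta X')(1-\Theta\chi)=(1-\Theta\chi)(d+\Theta X),
\]
and $1-\Theta\chi$ is invertible. So we may slide the dot along the component until it reaches $*$, where it acts as zero. The homology of $U(\Cr(T(0)))$ is therefore free over $\kk[\theta]$, a contradiction.
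\end{proof}

\subsection{The $(3,3)$-torus link}

Let $E$ be the closure of the negative full twist $F=(\sigma_1\sigma_2)^{-3}$. Dots $X_1,X_2,X_3$ on the three closing arcs make $C(E)$ a complex of $A^{\otimes3}$-modules. Put
\[
N=A^{\otimes3}\big/\big((X_1-X_2)(X_2-X_3)\big).
\]
This module is free of rank three over each single factor $A$.

\begin{lemma}\label{lem:T33}
In the derived category of $A^{\otimes3}$-modules, a shift of $N$ is a summand of $C(E)$.
\end{lemma}

\begin{proof}
The closure of $F\sigma_1\sigma_2$ is a left-handed trefoil, with homology in degrees at least $-3$. Resolve its last two crossings, and write $e_i$ for the cup-cap diagrams. The complex of this trefoil has quotient $C(E)$ and subcomplex
\[
Q=\big[C(Fe_1)\oplus C(Fe_2)\to C(Fe_1e_2)\big],
\]
where closures are understood. All homological degrees here are the number of $1$-resolutions minus six.

A full twist next to a turnback can be undone relative to the boundary. If the two strands of the turnback are oriented oppositely, $F$ has two negative crossings. Hence $C(Fe_i)$ has homology $A^{\otimes3}/(X_i-X_{i+1})$, in degree $-3$ of $Q$. Similarly, $C(Fe_1e_2)$ has homology $A^{\otimes3}/(X_1-X_2,X_2-X_3)$, in degree $-2$.

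Both maps in $Q$ are surjective on homology. Indeed, in each closed diagram $F$ can be undone using a turnback that the saddle does not affect, and the saddle then becomes an ordinary merge. Up to nonzero scalars, the two maps are therefore the quotient maps. So the homology of $Q$ is the quotient of $A^{\otimes3}$ by $(X_1-X_2)\cap(X_2-X_3)$, in degree $-3$. This is a six-dimensional quotient of $N$, hence equal to $N$.

We obtain a connecting morphism $C(E)\to N[4]$. The long exact sequence shows that $C(E)$ has no homology below degree $-4$ and that $H^{-4}(C(E))\to N$ is injective. Six orientations of $E$ contribute to its Lee homology in degree $-4$ \cite{Lee}. So $H^{-4}(C(E))$ has dimension at least six over $\mathbb Q$, and hence over any field. The composite
\[
H^{-4}(C(E))[4]\longrightarrow C(E)\longrightarrow N[4]
\]
is thus an isomorphism.
\end{proof}

\subsection{Increasing the length}

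Put $\Lambda=\kk[x,y]/(x^2,y^2)$, and consider the complex
\[
\mathcal G=\big[\Lambda/(y)\xrightarrow{\ x\ }\Lambda/(x-y)\big]
\]
in degrees $-1$ and $0$.

\begin{proposition}\label{prop:gadget}
There is a based link diagram $L_{\mathcal G}$ with dots $x$ and $y$ such that:
\begin{enumerate}
\item the edges carrying $x$, $y$ and $*$ are distinct and border a common region;
\item a shift of $\mathcal G$ is a summand of $\Cr(L_{\mathcal G})$ in the derived category of $\Lambda$-modules.
\end{enumerate}
\end{proposition}

\begin{proof}
Form the connected sum of two copies $E$ and $E'$ along their middle closing arcs. Do this so that the two first arcs border a common region, and so do the two third arcs. Put the basepoint on the first arc of $E'$, and write
\[
x=X_1,\qquad y=X_2=X_2',\qquad z=X_3,\qquad z'=X_3'.
\]
We have $\Cr(E\#E')=C(E)\otimes_A\Cr(E')$. Both $C(E)$ and $N$ are free over each factor $A$, so this tensor product and the reduction at $*$ agree with their derived versions. By Lemma~\ref{lem:T33}, $\Cr(E\#E')$ has the derived summand
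\[
W=\kk[x,y,z,z']\big/\big(x^2,\,y^2,\,z^2,\,z'^2,\,(x-y)(y-z),\,yz'\big).
\]
Normalize the homological grading so that $W$ lies in degree zero.

Join the two third arcs by a band with $2\ell$ half twists, and call the result $L_{\mathcal G}$. Then (1) holds. By \eqref{eq:twist}, for the appropriate handedness, $\Cr(L_{\mathcal G})$ is $\Lambda$-linearly homotopy equivalent to
\[
\big[\,\Cr(L_0)\to\Cr(E\#E')\xrightarrow{z-z'}\cdots\xrightarrow{z+z'}\Cr(E\#E')\xrightarrow{z-z'}\Cr(E\#E')\,\big].
\]
Here $L_0$ is the diagram with the untwisted band, and there are $2\ell$ copies of $\Cr(E\#E')$. These copies form a subcomplex $C'$, which has the derived summand
\[
Z=\big[\,W\to\cdots\xrightarrow{z+z'}W\xrightarrow{z-z'}W\,\big]
\]
ending in degree zero. Take $\ell\geq2$ so large that the quotient by $C'$ has homology only in degrees at most $-3$.

We first split $\mathcal G$ off $Z$. Put $\zeta=z-y$. A basis of $W$ is
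\[
1;\qquad x,\ y,\ \zeta,\ z';\qquad xy,\ y\zeta,\ xz',\ \zeta z'.
\]
We have $x\zeta=y\zeta$, and all products of three variables vanish. Multiplication by $z\pm z'$ is given by
\[
1\mapsto\zeta+y\pm z',\quad x\mapsto y\zeta+xy\pm xz',\quad y\mapsto y\zeta,\quad\zeta\mapsto-y\zeta\pm\zeta z',\quad z'\mapsto\zeta z'.
\]
It follows that
\[
H^0(Z)=\Lambda\cdot1\oplus\kk\,\zeta,\qquad H^{-1}(Z)=\kk\,xy,
\]
where $\Lambda\cdot1$ is free.

Define $f\colon\mathcal G\to Z$ by $1\mapsto y$ in degree $-1$ and $1\mapsto\zeta$ in degree $0$. It is well defined because $y^2=0$ and $(x-y)\zeta=0$. It is a chain map because $(z-z')y=x\zeta$. It maps $H^{-1}(\mathcal G)=\kk x$ onto $\kk\,xy$ and $H^0(\mathcal G)=\kk$ onto $\kk\,\zeta$.

Together with $\Lambda\to Z$, $1\mapsto1$, it therefore gives a quasi-isomorphism from $\mathcal G\oplus\Lambda$ to the truncation $\tau_{\geq-1}Z$. So $f$ has a left inverse in the derived category, and $\mathcal G$ is a summand of $C'$.

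The obstruction to extending the projection $C'\to\mathcal G$ over $\Cr(L_{\mathcal G})$ is a morphism to $\mathcal G$ from a complex with homology in degrees at most $-2$. It vanishes because $\mathcal G$ lies in degrees at least $-1$. This proves (2).
\end{proof}

\begin{theorem}\label{thm:realize}
For every $n\geq1$, there is a Conway tangle $T_n$ such that $\rr_n(0)$ is a component of $\Khr(T_n)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:modH}, it suffices to construct $T_n$ so that $R_n$ is a summand of $M(T_n)$. Start with $T_1=\bullet$, and suppose that $T_n$ has been constructed.

In the common region of Proposition~\ref{prop:gadget}, draw two disjoint arcs starting on either side of the basepoint. Let one end on the edge of $y$ and the other on the edge of $x$. Near each arc, the diagram $L_{\mathcal G}$ is the tangle $\bullet$.

Replace the first of these two tangles by $T_n$, with its marked end at the basepoint. If necessary, turn $T_n$ over first, which does not change its complex. Call the resulting diagram $\widehat L$. Let $T_{n+1}$ be the complement of the second tangle in $\widehat L$, again marked at the basepoint. Then $T_{n+1}(0)=\widehat L$, and $A$ acts on its reduced complex by $x$.

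Gluing into $L_{\mathcal G}$ is an additive functor that sends $\bullet$ to $\Cr(L_{\mathcal G})$ and its endomorphism $X$ to $y$. So the summand $R_n$ of $M(T_n)$ gives a summand $\Cr(L_{\mathcal G})\otimes_A A_n$ of $\Cr(\widehat L)$, where the tensor product is formed using $y$. Since $A_n$ is a bounded free complex, this in turn has $\mathcal G\otimes_A A_n$ as a derived summand.

Over $\kk[x]/(x^2)$, the complex $\mathcal G\otimes_A A_n$ is free. It has generators $u_1,\dots,u_n$ coming from $\Lambda/(y)$ and $v_1,\dots,v_n$ coming from $\Lambda/(x-y)$. After adjusting signs, its differential is
\[
du_i=xv_i,\qquad dv_i=xv_{i+1},\qquad v_{n+1}=0.
\]
For $i\geq2$, replace $u_i$ by the cycle $u_i-v_{i-1}$. These cycles split off, and what remains is
\[
\big[u_1\xrightarrow{x}v_1\xrightarrow{x}\cdots\xrightarrow{x}v_n\big]=A_{n+1}.
\]
By Lemma~\ref{lem:extract}, $R_{n+1}$ is a summand of $M(T_{n+1})$.
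\end{proof}

By Theorem~\ref{thm:conn}, each $T_n$ has the connectivity of $\bullet=Q_0$. Twisting the tangle ends in Theorems~\ref{thm:conn} and~\ref{thm:realize} gives Theorem~\ref{thm:connectivity}(1) for every slope. This completes the proofs of the results stated in the introduction.

\end{document}
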